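\documentclass[10pt,notitlepage,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{\overline{tr}}}

\begin{document}
\title{Oscillatory phase of three-level Rydberg atoms beyond mean-field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a lattice of laser-driven three-level Rydberg atoms with a decaying
intermediate state, for which mean-field numerics predict an oscillatory
phase. We prove that this phase exists in the full quantum master equation.
On Bethe and hyperbolic lattices with a large but finite number of neighbors,
the sublattice populations oscillate forever. At weak control field and near
the antiblockade condition, we obtain the mean-field boundaries of the phase
in closed form. The lattice geometry is decisive: on hypercubic lattices the
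same limit cycle is linearly unstable to period doubling in every dimension,
although the exact dynamics follows it for a time at least proportional to the
dimension when the latter is large.
\end{abstract}

\maketitle

\textit{Introduction:} Atoms in Rydberg states interact strongly even at
micrometer separations \cite{Saffman}. When they are driven by lasers and
scatter photons, they form a many-body system far from equilibrium. Lee,
H\"affner and Cross found uniform, antiferromagnetic (AF) and oscillatory
phases in the mean-field theory of a two-level lattice \cite{Lee}. Qian, Dong,
Zhou and Zhang obtained the same three phases for three-level atoms
\cite{Qian}. Both works identified the oscillatory phase numerically, using an
ansatz with two sublattices. Self-sustained oscillations of this kind are now
called continuous time crystals and have been seen in thermal Rydberg vapors
\cite{Vapor}.

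It has remained unclear whether the oscillation survives quantum fluctuations
when the interaction has short range. Rate-equation simulations support AF
order in two dimensions, but not the mean-field phase boundaries
\cite{Hoening}. For limit cycles the evidence is approximate and mixed. A
Gaussian theory of a spin model supports order above two dimensions
\cite{Chan}, while calculations with short-range correlations lose the cycle
at low coordination number \cite{Owen}. For Rydberg arrays, both persistent
oscillation \cite{Russo} and desynchronization \cite{Xiang} have been
reported. Mean-field theory is exact for infinite-range couplings
\cite{Carollo}. For nearest-neighbor couplings, the rigorous error bounds
known to us grow at least exponentially in time \cite{Farhat}, so they cannot
distinguish a permanent oscillation from a transient.

In this paper, we prove that the model of Ref.~\cite{Qian} has an oscillatory
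phase in its exact dynamics. We first construct a stable mean-field limit
cycle analytically (Result 1), and show that it is unstable on hypercubic
lattices (Result 2). We then bound the error of mean-field theory by the
density of states of the lattice (Result 3). On Bethe and hyperbolic lattices
this bound does not grow with time, and the oscillation lasts forever at
finite coordination number (Result 4).

\textit{Model:} One atom sits on each site of a bipartite lattice in which
every site has $z$ neighbors. Its ground, intermediate and Rydberg states are
$|g\rangle$, $|e\rangle$ and $|r\rangle$, and $n_j=|r\rangle\langle r|_j$. We
write $p=\Omega_p>0$ and $c=\Omega_c>0$ for the pump and control Rabi
frequencies and $\delta$ for the two-photon detuning. In units of the
linewidth of $|e\rangle$, the master equation is
\begin{align}
\dot\rho&=-i[H,\rho]+\sum_j\Big(L_j\rho L_j^\dagger
-\tfrac12\{L_j^\dagger L_j,\rho\}\Big),\label{master}\\
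H&=\sum_jH_j+\frac Vz\sum_{\langle jk\rangle}n_jn_k ,\nonumber
\end{align}
with $L_j=|g\rangle\langle e|_j$ and
$H_j=-\delta n_j+(p|g\rangle\langle e|_j+c|e\rangle\langle r|_j+{\rm h.c.})$.
Here $V>0$ is the shift caused by all neighbors together, as in the sublattice
equations of Ref.~\cite{Qian}. On an infinite lattice the evolution of local
observables is the limit of the finite-volume evolutions \cite{NVZ}.

We assume that the lattice is a Cayley graph. The even elements of the
underlying group then act as symmetries, freely and transitively on each
sublattice. Examples are the hypercubic lattice $\mathbb Z^d$, the Bethe
lattice, and the hyperbolic tiling with $z\ge5$ squares at each vertex. Let $P$
be the matrix with $P_{jk}=1/z$ for neighbors and $0$ otherwise.

In the mean-field approximation, atom $j$ sees the detuning
$\Delta_j=\delta-V(Px)_j$, where $x_j=\rho_{j,rr}$. Omitting the site index,
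\begin{subequations}\label{mf}
\begin{align}
\dot x&=2c\im\rho_{er},\\
\dot\rho_{ee}&=2p\im\rho_{ge}-2c\im\rho_{er}-\rho_{ee},\\
\dot\rho_{ge}&=ip(1-x-2\rho_{ee})+ic\rho_{gr}-\tfrac12\rho_{ge},\\
\dot\rho_{er}&=ic(\rho_{ee}-x)-ip\rho_{gr}-(i\Delta+\tfrac12)\rho_{er},\\
\dot\rho_{gr}&=ic\rho_{ge}-ip\rho_{er}-i\Delta\rho_{gr}.
\end{align}
\end{subequations}
If the state is constant on each of the sublattices 1 and 2, these are 16 real
equations, $\dot Z=F(Z)$ with $Z=(\rho_1,\rho_2)$. We call a periodic solution
a \emph{stable limit cycle} if all its Floquet multipliers, apart from one
trivial multiplier, lie strictly inside the unit circle.

\textit{Phase Diagram:} We consider a weak control field and a strong
interaction. Put $V=v/c$ and $\delta=x_0V$, with $v>0$ and $0<x_0<1$ fixed,
and introduce
\[
y_j=\delta-Vx_j,\qquad(\rho_{er},\rho_{gr})=c(\alpha,\beta),\qquad\tau=ct .
\]
Then $x_j=x_0-cy_j/v$, $\Delta=Py$ and $dy/d\tau=-2v\im\alpha$. The other
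variables are fast. Up to $O(c^2)$, the pair $(\rho_{ee},\rho_{ge})$ obeys
damped two-level Bloch equations and relaxes to
$\rho_{ee}=4p^2(1-x)/(1+8p^2)$, $\rho_{ge}=i\rho_{ee}/2p$. The vector
$\zeta=(\alpha,\beta)^T$ obeys $\dot\zeta=-(N+i\Delta)\zeta+f$, where
\[
N=\begin{pmatrix}1/2&ip\\ ip&0\end{pmatrix},\qquad
f=i\begin{pmatrix}\rho_{ee}-x\\ \rho_{ge}\end{pmatrix}.
\]
Both eigenvalues of $N$ have positive real part, so the fast equilibria attract
exponentially. By Fenichel's theorem \cite{Fenichel}, over any compact range of
$(y_1,y_2)$ they persist for small $c$ as an attracting invariant surface,
smooth in $c$ to any given order.

To find this surface, let $\zeta_0=(N+i\Delta)^{-1}f$. Since $\dot x=O(c^2)$,
substitution gives
\[
\zeta=\zeta_0-\frac{ic}{2}\frac{d\Delta}{d\tau}\,\partial_\Delta^2\zeta_0
+O(c^2).
\]
The first component of $\zeta_0$ is
\[
\alpha_0=\frac{\Delta(x-\rho_{ee})+i\rho_{ee}/2}{p^2-\Delta^2+i\Delta/2}.
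\]
Hence $2\im\alpha_0=R-(x-x_0)B$, and $\re\alpha_0=S$ at $x=x_0$, with
\begin{gather*}
R(\Delta)=\frac{x_0(\varepsilon^2-\Delta^2)}{W},\qquad
B(\Delta)=\frac{w^2+\Delta^2}{W},\\
S(\Delta)=\frac{\Delta\,[(x_0-e_0)(p^2-\Delta^2)+e_0/4]}{W}.
\end{gather*}
Here $W=(p^2-\Delta^2)^2+\Delta^2/4$, $w^2=4p^4/(1+8p^2)$,
$e_0=w^2(1-x_0)/p^2$ and $\varepsilon^2=w^2(1-x_0)/x_0$. For two sublattices
$\Delta_1=y_2$ and $\Delta_2=y_1$, so the motion on the surface is
\begin{align}
\frac{d\Delta_1}{d\tau}={}&-vR(\Delta_2)-cB(\Delta_2)\Delta_1\nonumber\\
&-cv^2S''(\Delta_2)R(\Delta_1)+O(c^2),\label{slow}
\end{align}
together with the equation obtained by exchanging 1 and 2.

At $c=0$ this planar system is Hamiltonian and has an AF center at
$(\Delta_1,\Delta_2)=(\varepsilon,-\varepsilon)$. For small $c$ the trace of
the Jacobian at the AF fixed point is
\begin{equation}
2c\,[v^2S''(\varepsilon)R'(\varepsilon)-B(\varepsilon)]+O(c^2).\label{trace}
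\end{equation}
Its sign decides AF stability for every $p$ and $x_0$. The only destabilizing
term contains $S''$, which describes the lag of the coherences and is absent
from rate equations.

We now take $p<1/2$ and approach the antiblockade condition, so that
$\eta=1-\delta/V=1-x_0$ is small. We keep fixed the combination
\begin{equation}
\Lambda=\frac{3(1-4\Omega_p^2)\,\Omega_c^2\,V(V-\delta)}{\Omega_p^6}
=\frac{3(1-4p^2)v^2\eta}{p^6}.\label{Lambda}
\end{equation}
For bounded $a$,
\begin{gather*}
R(\varepsilon a)=\frac{\varepsilon^2}{p^4}[1-a^2+O(\eta)],\qquad
B(\varepsilon a)=\frac{w^2}{p^4}+O(\eta),\\
S''(\varepsilon a)=-\frac{3(1-4p^2)\varepsilon}{2p^6}[a+O(\eta)],
\end{gather*}
and these expansions may be differentiated. With
$\Delta_{1,2}=\varepsilon a_{1,2}$, $s=v\varepsilon\tau/p^4$ and
$g=cw^2/(v\varepsilon)$, Eq.~(\ref{slow}) becomes
\[
\frac{da_1}{ds}=a_2^2-1+g\Big[-a_1+\frac\Lambda2a_2(1-a_1^2)\Big].
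\]
We have omitted an $O(\eta)$ correction to each of the two orders in $g$, and a
remainder that is $O(g^2)$ at fixed $\eta$. The correction at order $g^0$ is
still Hamiltonian.

In the variables $a_{1,2}=Y\pm X$ the leading flow is
\begin{equation}
\frac{dX}{ds}=-2XY,\qquad\frac{dY}{ds}=X^2+Y^2-1,\label{ham}
\end{equation}
and it conserves $\mathcal H=X(1-X^2/3-Y^2)$. The regions
$A_h=\{\mathcal H>h,\ X>0\}$, $0<h<2/3$, are bounded by closed orbits. They
shrink to the AF point $(1,0)$ as $h\to2/3$ and fill the half-ellipse
$X>0$, $X^2/3+Y^2<1$ as $h\to0$. The perturbation has divergence
$2g[\Lambda(X^2-Y^2)-1]$, whose integral over $A_h$ is $2gI(h)$ with
\begin{equation}
I(h)=|A_h|\,[\Lambda\mu(h)-1],\qquad\mu(h)=\langle X^2-Y^2\rangle_h .
\label{mel}
\end{equation}
The bracket denotes the average over $A_h$. We use the Pontryagin--Melnikov
criterion \cite{GH}: for small $g$, orbits spiral outward where $I>0$ and
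inward where $I<0$, and a simple zero of $I$ gives exactly one nearby periodic
orbit, which is hyperbolic.

We claim that $\mu'(h)>0$. The same Hamiltonian occurs in the fold-Hopf
bifurcation, where monotonicity results of this type are classical
\cite{GH,Abelian}, but a direct proof is short. Since $\mathcal H$ is constant
on $\partial A_h$, we have $\langle\partial_X\mathcal H\rangle_h=0$. Thus
$\langle X^2+Y^2\rangle_h=1$ and $\mu=1-2\langle1-X^2\rangle_h$.

Change variables to $u=X-X^3/3$, which has two positive inverse branches
$X_-<1<X_+$. The width of $A_h$ in the $Y$ direction is $2\sqrt{(u-h)/X}$.
Therefore $\langle1-X^2\rangle_h$ is the mean of
\[
\psi(u)=\frac{1-\sqrt{X_-/X_+}}
{(1-X_-^2)^{-1}+\sqrt{X_-/X_+}\,(X_+^2-1)^{-1}}
\]
over $h<u<2/3$, with the weight
$\sqrt{u-h}\,\sum_\pm X_\pm^{-1/2}|1-X_\pm^2|^{-1}$. As $u$ grows, $X_-$
increases and $X_+$ decreases, so $\psi$ is strictly decreasing. The
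$h$ derivative of the mean is the covariance of $\psi$ with the increasing
function $-1/[2(u-h)]$, and is negative. This proves the claim.

At the center $\mu=1$. On the half-ellipse $\langle X^2\rangle=3/4$, so
$\mu=1/2$. Hence $I$ has a zero exactly when $1<\Lambda<2$. The zero is unique
and simple, smaller orbits expand, and larger orbits contract. The $O(\eta)$
corrections are small in $C^1$ and preserve this zero. As the invariant surface
attracts, the resulting cycle is stable in all 16 variables. It consists of
positive matrices, because as $c\to0$ each $\rho_{1,2}$ tends to the direct sum
of $x_0$ and $\eta$ times the mixed steady state of a driven two-level atom.
Finally, the bracket in Eq.~(\ref{trace}) equals
$(w^2/p^4)[\Lambda-1+O(\eta)]$. We have proved the following.

\textbf{Result 1.} \textit{Fix $0<\Omega_p<1/2$ and $\Lambda>0$. Take $\eta$
sufficiently small, and then $\Omega_c$ sufficiently small. The two-sublattice
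equations have an AF fixed point which is}

(a) \textit{stable for $\Lambda<1$ and unstable for $\Lambda>1$;}

(b) \textit{surrounded by a stable limit cycle for $1<\Lambda<2$. On this cycle
$x_1$ and $x_2$ are nonconstant and $x_1>x_2$.}

In this limit the oscillatory phase begins at the Hopf line $\Lambda=1$. It
ends at $\Lambda=2$, where the cycle reaches the two uniform saddles
$(X,Y)=(0,\pm1)$. For $\Lambda>2$ the orbits spiral out through every fixed
oval $\partial A_h$, so an unstable AF point does not by itself establish the
oscillatory phase, as was assumed in Ref.~\cite{Qian}.

\textit{Lattice modes:} The two-sublattice ansatz tests the cycle only against
perturbations that are constant on each sublattice. We now linearize
Eqs.~(\ref{mf}) about it on the whole lattice. Sites are coupled only through
$P$. A mode of $P$ with eigenvalue $\varphi$ therefore obeys the
two-sublattice variational equations with the intersite coupling multiplied by
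$\varphi$.

As $c\to0$, the fast variables decay during one period. By Tikhonov's theorem
\cite{Kokotovic}, two Floquet multipliers converge to those of the slow
variables and the others converge to zero. Letting also $\eta\to0$, the slow
equations become
\begin{equation}
\frac{d}{ds}\begin{pmatrix}\delta X\\ \delta Y\end{pmatrix}
=2\varphi\begin{pmatrix}-Y&-X\\ X&Y\end{pmatrix}
\begin{pmatrix}\delta X\\ \delta Y\end{pmatrix},\label{var}
\end{equation}
along the orbit of Eq.~(\ref{ham}) with $\mu(h)=1/\Lambda$.

Let $2s_h$ be the period of this orbit, and start it at its largest value
$X=X_+$. Then $X(s)$ is even, $Y(s)$ is odd, and $Y>0$ for $0<s<s_h$. Define
$\Xi=\int_0^{s_h}X\,ds=\int_{X_-}^{X_+}dX/(2Y)$, where now $X_\pm$ are taken at
$u=h$. On the orbit
\[
Y^2=\frac{(X-X_-)(X_+-X)(X+X_-+X_+)}{3X},
\]
so with $k=(X_+-X_-)/(X_++X_-)\in(0,1)$,
\[
\Xi=\frac12\int_0^\pi\sqrt{\frac{3(1+k\cos u)}{3+k\cos u}}\,du .
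\]
This is strictly concave in $k$, with zero slope at $k=0$. It therefore
decreases from $\pi/2$ at $k=0$ to $\sqrt3\pi/4$ at $k=1$, the value for the
half-ellipse. We choose
\[
\varphi=\varphi_*\equiv\frac{\pi}{4\Xi},\qquad
\frac12<\varphi_*<\frac1{\sqrt3}.
\]

The angle $\vartheta=\arg(\delta X+i\,\delta Y)$ obeys
\[
d\vartheta/ds=2\varphi_*(X+Y\sin2\vartheta).
\]
The first term alone advances $\vartheta$ by exactly $\pi/2$ in the time $s_h$.
The second term is positive for $0<\vartheta<\pi/2$ and negative for
$\pi/2<\vartheta<\pi$. Thus the solution starting at $0$ has passed $\pi/2$ at
time $s_h$, while the one starting at $\pi/2$ has not reached $\pi$. Solutions
cannot cross, so both end in $(\pi/2,\pi)$. The propagator $\Phi$ of
Eq.~(\ref{var}) from $0$ to $s_h$ hence has $\Phi_{11}<0<\Phi_{22}$.

By the parity of $X$ and $Y$, the propagator from $-s_h$ to $s_h$ is
$\Phi Q\Phi^{-1}Q$ with $Q={\rm diag}(1,-1)$. Since $\det\Phi=1$, its trace is
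\[
4\Phi_{11}\Phi_{22}-2<-2 .
\]
It has a simple real eigenvalue below $-1$, which persists under small changes
of $\varphi$, $\eta$ and $c$. On $\mathbb Z^d$ the values
$\varphi=d^{-1}\sum_i\cos k_i$ fill $[-1,1]$, and we conclude:

\textbf{Result 2.} \textit{In the regime of Result 1(b), with $\eta$ and then
$\Omega_c$ sufficiently small, all modes with $\varphi$ in an open subinterval
of $(1/2,1/\sqrt3)$ have a Floquet multiplier below $-1$. The mean-field cycle
is thus linearly unstable to period doubling on $\mathbb Z^d$ for every
$d\geq1$.}

The cycle pumps modes at half its frequency, as in the Suhl instability of
magnets \cite{Suhl}. A lattice whose spectrum stays close to zero has no such
modes, and this suggests where to look for the exact phase.

\textit{Dynamics:} We return to Eq.~(\ref{master}) and make no approximation.
The initial state is a product, with one density matrix on each sublattice. By
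symmetry, the exact one-site states are still described at all times by a pair
$Z(t)=(\rho_1,\rho_2)$. We use the norm $\|Z\|=\max_a\|\rho_a\|_1$.

Let $m_j=(Pn)_j$. For an observable $O_j$ of site $j$, the interaction
contributes $V\langle i[n_j,O_j]\,m_j\rangle$ to $d\langle O_j\rangle/dt$.
Mean-field theory replaces $m_j$ by its mean. Since
$\|[n_j,O_j]\|\le\|O_j\|$, the Cauchy--Schwarz inequality gives
\begin{equation}
\|\dot Z-F(Z)\|\le V\max_j\sqrt{\Var m_j}.\label{res}
\end{equation}
We have $\Var m_j=(PCP)_{jj}$, where
$C_{jk}=\langle n_jn_k\rangle-\langle n_j\rangle\langle n_k\rangle$.

First we show that the positive matrix $C$ is bounded on $\ell^2$:
\begin{equation}
\|C(t)\|\le5e^{2\kappa t},\qquad\kappa=4\|H_j\|+4+4V .\label{cov}
\end{equation}
It suffices to prove this uniformly in finite volumes. We combine an argument
of Lieb--Robinson type \cite{NVZ} with one of Efron--Stein type \cite{ES}.

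Let $\mathcal L$ be the Heisenberg generator, $\mathcal L_j$ its one-site part
at $j$, and $O_t=e^{t\mathcal L}O$. Let $E_j$ be the normalized partial trace
over site $j$, and put $D_j(O)=\|O-E_jO\|$. Then
\begin{gather*}
\|\mathcal L_jO\|\le(2\|H_j\|+2)D_j(O),\\
\|[n_jn_k,O]\|\le D_j(O)+D_k(O),
\end{gather*}
because $\mathcal L_jE_j=0$ and $[n_j,O]=[n_j-\frac12,O-E_jO]$. The terms of
$\mathcal L$ that do not touch $j$ commute with $E_j$ and generate
contractions. Duhamel's formula for $(1-E_j)O_t$, with $\|1-E_j\|\le2$, gives
\begin{align*}
D_j(O_t)\le D_j(O)+2\int_0^t\big[&(2\|H_j\|+2+V)D_j(O_{t'})\\
&+V\,(PD(O_{t'}))_j\big]dt' .
\end{align*}
As $\|P\|\le1$, it follows that $\|D(O_t)\|_2\le e^{\kappa t}\|D(O)\|_2$.

For Hermitian $O$, differentiate $e^{(t-t')\mathcal L}(O_{t'}^2)$ with respect
to $t'$. Using
$\mathcal L(O^2)-\{O,\mathcal LO\}=\sum_j[L_j,O]^\dagger[L_j,O]$ and
$\|[L_j,O]\|\le2D_j(O)$, we obtain
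\[
\Var_tO\le\Var_0O_t+4\int_0^t\|D(O_{t'})\|_2^2\,dt' .
\]
To bound the first term, number the sites and let $\hat E_j$ take the
expectation of site $j$ in its initial state. Then
$O_t-\langle O_t\rangle_0=\sum_jM_j$ with
$M_j=\hat E_1\cdots\hat E_{j-1}(1-\hat E_j)O_t$. For $k>j$ the operator $M_k$
acts trivially on $j$, while $\hat E_jM_j=0$. Hence
$\langle M_kM_j\rangle_0=0$. Also $\|M_j\|\le2D_j(O_t)$, so
$\Var_0O_t\le4\|D(O_t)\|_2^2$. For $O=\sum_jf_jn_j$ with real $f_j$ we have
$D_j(O)\le|f_j|$. Thus
$\Var_tO\le(4+2/\kappa)e^{2\kappa t}\|f\|_2^2$, which proves Eq.~(\ref{cov}).

Next we use the spectrum of the lattice. The idea comes from the theory of
classical random fields generated locally from independent inputs, which carry
no spectral weight outside the spectrum of the graph \cite{BSV}. For a bounded
matrix $A$ commuting with the even symmetries, let $\Tr A$ be the sum of its
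diagonal elements at two sites $o_1,o_2$, one from each sublattice. This is a
trace. Indeed,
\[
\Tr(AA')=\sum_{a,b}\sum_\gamma A_{o_a,\gamma o_b}A'_{\gamma o_b,o_a},
\]
where $\gamma$ runs over the even symmetries. The sum converges absolutely, and
applying $\gamma^{-1}$ to all indices turns it into $\Tr(A'A)$. In particular,
$\Tr(AA')\ge0$ if both matrices are positive.

Let $\Pi$ project on the modes of $P$ with $|\varphi|>\lambda$, and let
$\nu(\lambda)=\Pi_{jj}$ be the fraction of such modes. Since
$P^2\le\lambda^2+\Pi$ and $C_{jj}\le1/4$,
\[
\Var m_j\le\Tr(CP^2)\le\frac{\lambda^2}{2}+2\|C\|\,\nu(\lambda).
\]
Combining this with Eqs.~(\ref{res}) and (\ref{cov}) gives:

\textbf{Result 3.} \textit{For all parameter values, all $t\ge0$ and all
$\lambda\ge0$, the exact one-site states satisfy}
\begin{equation}
\|\dot Z-F(Z)\|\le V\Big[\frac{\lambda^2}2+10\,e^{2\kappa t}\nu(\lambda)
\Big]^{1/2}.\label{main}
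\end{equation}

For $\lambda=\|P\|$ we have $\nu=0$, and the time dependence disappears. On the
Bethe lattice $\|P\|=2\sqrt{z-1}/z$ \cite{Kesten}. On any planar bipartite
lattice, including the hyperbolic tiling above, $\|P\|\le\sqrt{8/z}$. To see
this, note that a finite subgraph has at most twice as many bonds as sites. By
Hall's theorem its bonds can be oriented with at most two entering each site.
The oriented adjacency matrix then has norm at most $\sqrt{2z}$, and adding its
transpose gives the bound. On all these lattices the right side of
Eq.~(\ref{main}) is at most $2V/\sqrt z$ for all times.

On $\mathbb Z^d$, Hoeffding's inequality for $d^{-1}\sum_i\cos k_i$ gives
$\nu(\lambda)\le2e^{-\lambda^2d/2}$. For fixed $\lambda>0$ and large $d$, the
right side of Eq.~(\ref{main}) is then at most $V\lambda$ as long as
$t\le\lambda^2d/(8\kappa)$.

It remains to show that a small residual cannot destroy the cycle $Z_*(t)$ of
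Result 1(b). Suppose that $\|\dot Z-F(Z)\|\le b$, and let $\sigma(t)$ be the
distance from $Z(t)$ to the cycle. There is a time $T_1$ in which the flow of
$F$ at least halves every sufficiently small distance to the cycle. Over such a
time, Gronwall's inequality keeps $Z$ within $K_1b$ of that flow, for a
constant $K_1$. Hence
\[
\sigma(t+T_1)\le\tfrac12\sigma(t)+K_1b .
\]
If $\sigma(0)$ and $b$ are small enough, this can be iterated for as long as
the residual bound holds. It gives $\sigma(lT_1)\le2^{-l}\sigma(0)+2K_1b$, and
Gronwall's inequality covers the intermediate times.

Near a stable limit cycle there is a smooth phase function $\Theta$, defined
modulo the period, with $\nabla\Theta\cdot F=1$ and $\Theta(Z_*(t))=t$
\cite{Isochron}. Put $\theta(t)=\Theta(Z(t))$. Then
$\dot\theta-1=\nabla\Theta\cdot(\dot Z-F)$, and
$\|Z-Z_*(\theta)\|=O(\sigma)$. For a constant $K$ that depends only on $F$ and
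the cycle,
\begin{equation}
\begin{gathered}
\|Z(t)-Z_*(\theta(t))\|\le K\big[b+\sigma(0)e^{-t/K}\big],\\
|\dot\theta-1|\le Kb .
\end{gathered}\label{shadow}
\end{equation}
Inserting the two bounds on the residual yields our main result.

\textbf{Result 4.} \textit{Fix parameters as in Result 1(b). There are $z_0$
and $\sigma_0>0$ such that the following holds for the exact evolution
(\ref{master}) of every two-sublattice product state with
$\sigma(0)\le\sigma_0$.}

(a) \textit{On Bethe lattices and hyperbolic square tilings with $z\ge z_0$,
Eq.~(\ref{shadow}) holds for all $t\ge0$ with $b=2V/\sqrt z$. The Rydberg
populations have no long-time limit. Their asymptotic amplitude and mean
frequency equal those of the mean-field cycle up to $O(z^{-1/2})$.}

(b) \textit{On $\mathbb Z^d$, for every sufficiently small $b>0$ and all
$d\ge d_0(b)$, Eq.~(\ref{shadow}) holds for $t\le b^2d/(8\kappa V^2)$.}

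For the last two statements in (a), take $z_0$ so large that $Kb<1/2$ and that
$2Kb$ is less than the peak-to-peak variation of each population on the cycle.
Then $\theta$ increases without bound, and each population keeps returning to
within $Kb+o(1)$ of the maximum and of the minimum of its mean-field value.

No fine tuning is involved. A stable limit cycle survives small changes of $F$,
and additional one-site jump operators only change the constants in
Eq.~(\ref{cov}). Result 4 thus holds on an open set of parameters, and also
with a sufficiently slow decay of the Rydberg state.

\textit{Conclusions:} We have proved that the oscillatory phase of three-level
Rydberg atoms is a phase of the exact quantum dynamics. A time-independent
nearest-neighbor master equation sustains oscillations of local observables
forever on Bethe and hyperbolic lattices of finite coordination number. At weak
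control field and near antiblockade, the mean-field cycle occupies the window
$1<\Lambda<2$ of the single parameter (\ref{Lambda}). The same cycle is
linearly unstable on all hypercubic lattices, which the two-sublattice ansatz
cannot detect.

The results have limits. The parameter window is asymptotic, and we have not
computed $z_0$, which we expect to be far above the coordination numbers of
present arrays. We have shown that the exact motion stays near the cycle with a
controlled frequency, but not that it becomes strictly periodic. Result 2 is a
statement about the mean-field equations. It suggests that the time of order
$d$ in Result 4(b) is optimal, but does not prove this. The exact long-time
dynamics on the square lattice remains open.

\end{document}
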